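\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dendrites inside the Mandelbrot set for pairs of linear maps]
{Dendrites inside the Mandelbrot set\\ for pairs of linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
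The attractor of the maps $z\mapsto sz\pm1$ is connected exactly when its
two halves meet. If they meet in a single point, then the attractor is a
dendrite, and it is natural to expect that $s$ lies on the boundary of the
connectedness locus. We show that this is false. There are infinitely many
non-real parameters with one-point contact in the interior of the
connectedness locus; one of them is a root of $1-2z+2z^2-2z^5+2z^7$.
We also show that the set of parameters with one-point contact has
infinitely many non-real isolated points. This answers two questions
recorded by Silvestri and a question of Espigule.
\end{abstract}

\maketitle

\section*{Introduction}

Pairs of linear maps $z\mapsto sz\pm1$, where $s\in\C$ and $0<|s|<1$, form
the simplest holomorphic family of iterated function systems. The
\emph{attractor} of such a pair is
\[
 \Lambda=\Lambda(s)=\Big\{\sum_{j\ge0}\eps_js^j:\ \eps_j=\pm1\Big\}.
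\]
It is the union of its \emph{halves} $\Lambda_\pm=\pm1+s\Lambda$, and it is
connected if and only if the halves meet. The set $\M$ of all $s$ for which
this happens was introduced by Barnsley and Harrington \cite{BH85} and is
called the \emph{Mandelbrot set for pairs of linear maps}. It consists of
the zeros in the unit disk of power series with coefficients in
$\{-1,0,1\}$ and constant term $1$. It contains the set
$\M_0=\{s:0\in\Lambda(s)\}$ of zeros of power series with coefficients
$\pm1$.

Bousch \cite{Bo93} proved that $\M$ is connected and locally connected.
Bandt \cite{Ba02} proved that it has a hole other than the central one.
Calegari, Koch and Walker \cite{CKW17} showed that there are infinitely many
holes and that, away from the real axis, the interior of $\M$ is dense in
$\M$.

\subsection*{One-point contact}
Let $\T$ be the set of all $s$ such that $\Lambda_-\cap\Lambda_+$ is a single
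point. By symmetry this point is $0$, so that $\T\subset\M_0$. For $s\in\T$
the attractor is a dendrite. These dendrites link the linear family to the
quadratic one: in favorable cases they carry dynamics that is topologically,
and even quasisymmetrically, conjugate to a quadratic polynomial on its Julia
set \cite{Ba02,ERS10}. Solomyak \cite{So05} proved that $\T$ is uncountable.
In the laminational description of $\partial\M$ by Calegari and Walker
\cite{CW26}, the points of $\T\cap\partial\M$ are those whose circle map has
the maximal slope $2$.

If $s\in\T$, then exactly one of the power series defining $\M$ vanishes at
$s$. In this sense $s$ barely belongs to $\M$, which suggests that
\begin{equation}\tag{$*$}\label{e:guess}
 \T\subset\partial\M .
\end{equation}
Several particular points of $\T$ are indeed known to lie in $\partial\M$;
see \cite{SP23}. The survey \cite{Si26} lists the following two problems as
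open (Questions 1 and 2 there).
\begin{enumerate}
\item Is $\T=\M_0\cap\partial\M$?
\item Is $\T$ a Cantor set?
\end{enumerate}
Espigule \cite[Question 8.2]{Es26} asks a related question for the
connectedness loci of $n$ collinear maps. For $n=2$ it reads as follows.
\begin{enumerate}
\item[(3)] If $s$ is not real, and exactly one of the power series defining
$\M$ vanishes at $s$, must $s$ belong to $\partial\M$?
\end{enumerate}

Questions (1) and (2) should be understood up to evident exceptions. The
points $\pm i/\sqrt2$, for which $\Lambda$ is a rectangle, and some real
parameters belong to $\M_0\cap\partial\M$ but not to $\T$. The points
$\pm\frac12$ are isolated in $\T$ because $\M$ is real near them. None of
these exceptions contradicts \eqref{e:guess} or bears on (3). Our first main
result disproves \eqref{e:guess}, and so answers (1) and (3) in the negative.

\begin{thmA}
Let $s_0\approx0.36703+0.54075i$ be a root of
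\[
 P_0(z)=1-2z+2z^2-2z^5+2z^7 .
\]
Then $s_0\in\T$, and $s_0$ is an interior point of $\M$. Moreover, for
$s=s_0$ the set $\Lambda_-$ meets $\Lambda_++t$ for all sufficiently small
$t\in\C$.
\end{thmA}

Thus the two halves of the dendrite $\Lambda(s_0)$ have only one common
point, and yet neither a small translation nor a small change of the
parameter separates them. By \cite[Theorem 5.1]{Es26}, the answer to (3) is
positive if the series is eventually periodic and one of its periodic tails
lies on the boundary of the difference set (the set $\Delta$ defined below).
The series in Theorem A is eventually constant, so the second assumption
cannot be dropped.

\subsection*{Isolated dendrites}
Theorem A is not a single accident. For $k\ge0$ set
\[
 P_k(z)=1-2z+2z^2-2z^5+2z^7\sum_{j=0}^k(-z^3)^j ,
\]
and let $s_\infty\approx0.35797+0.54730i$ be a root of
$R(z)=1-z+z^2+2z^3+2z^7$. The roots $s_0$ and $s_\infty$ are specified in
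Lemma~\ref{l:roots}.

\begin{thmB}
The point $s_\infty$ belongs to $\T$. For all sufficiently large $k$, the
polynomials $P_k$ have pairwise distinct non-real roots $s_k\to s_\infty$
such that every $s_k$ is an interior point of $\M$ and an isolated point of
$\T$.
\end{thmB}

Hence the answers to (1) and (2) remain negative after one discards both
coordinate axes and any finite set of parameters.

\subsection*{Scheme of the proofs}
We work with the set $\Delta=\frac12(\Lambda-\Lambda)$ of sums
$\sum d_js^j$ with digits $d_j\in\{-1,0,1\}$. A parameter $s$ lies in $\M$
if and only if $1/s\in\Delta$. For our parameters, the expansion of $1/s$
ends with the expansion of $\pm v$, where $v=1+s+s^2+\cdots$. Solomyak's
results on asymptotic similarity \cite{So05} indicate that $\M$ near such a
parameter resembles $\Delta$ near $v$. So we look for parameters at which $v$
is an interior point of $\Delta$ although it has only one expansion.

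\emph{Step 1.} We rewrite expansions as bounded solutions of a real
recurrence of order two.

\emph{Step 2.} We exhibit a polygon that contains $v$ in its interior and is
covered by its three images under the maps $z\mapsto d+sz$. Such a polygon
lies in $\Delta$, and the covering persists under perturbation of $s$.

\emph{Step 3.} We show that a change of any digit in the expansion of $1/s$
makes the solution unbounded.

\emph{Step 4.} We use the polygon again to show that, near $s_\infty$, a
unique expansion with digits $\pm1$ cannot contain a long finite run of equal
digits. This isolates the parameters $s_k$.

Covering a set by its own images is a standard way of finding interior points
of $\M$; see Solomyak and Xu \cite{SX03} and Espigule, Juher and Salda\~na
\cite{EJS24}. What is needed here is a covering that is compatible with
uniqueness, and we achieve it with a non-convex polygon. The proofs are
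elementary. They include a finite amount of arithmetic, whose results are
displayed together with error bounds.

\subsection*{Remaining questions}
We do not know whether $\T$ is closed, or whether every non-isolated point of
$\T$ belongs to $\partial\M$. Nor do we decide whether
$\M_0\cap\partial\M\subset\T$ holds away from the coordinate axes. Finally,
our examples concern two maps, and we do not treat the version of (3) for
$n\ge3$ maps.

\section{Addresses and orbits}

In this section we fix the notation, pass to real coordinates, and locate the
parameters that will be used later.

\subsection{Notation and terminology}
Fix $s$ with $0<|s|<1$, and set $c=1/s$. A \emph{digit} is an element of
$\{-1,0,1\}$. A sequence of digits $(d_j)_{j\ge0}$ is an \emph{address} of
$z\in\C$ if $z=\sum_{j\ge0}d_js^j$. Thus $\Delta$ is the set of points that
have an address. In words of digits we write $+$ and $-$ for $1$ and $-1$. A
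\emph{run} is a maximal block of consecutive equal digits.

The following lemma is known (see \cite{So05}); we include the short proof.

\begin{lemma}\label{l:dict}
We have $s\in\M$ if and only if $c\in\Delta$. We have $s\in\T$ if and only if
$c$ has exactly one address and this address has no zero digits.
\end{lemma}

\begin{proof}
The equality $1+s\sum\eps_js^j=-1+s\sum\eps'_js^j$ holds if and only if the
digits $d_j=(\eps'_j-\eps_j)/2$ form an address of $c$. This proves the first
claim. A non-zero digit $d_j$ determines $\eps_j$. Hence a unique address
without zeros yields exactly one point of $\Lambda_-\cap\Lambda_+$.

Conversely, let $s\in\T$. If an address of $c$ had $d_j=0$, then the choices
$\eps_j=\eps'_j=1$ and $\eps_j=\eps'_j=-1$ would give two different points of
$\Lambda_-\cap\Lambda_+$. So no address of $c$ contains a zero. If there were
two addresses, then their average would be an address containing a zero.
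\end{proof}

\subsection{Real coordinates}
From now on we assume that $\im s>0$. Set
\[
 a=2\re c,\qquad b=|c|^2,\qquad \kappa=-\im c=\sqrt{b-a^2/4}.
\]
Then $c=a-bs$. Define an $\R$-linear isomorphism $\pi:\C\to\R^2$ and affine
maps $T_d$ by
\[
 \pi(z)=\kappa^{-1}\big(\im(sz),\,\im z\big),\qquad
 T_d(x,y)=(y,\ ay-bx+d).
\]
It follows from $c=a-bs$ that $\pi(c(z-d))=T_d(\pi(z))$ for every digit $d$.
Also, $\pi(c)=(0,-1)$.

Given $z\in\C$ and a sequence of digits $(d_j)$, define the \emph{orbit}
$(y_j)_{j\ge-1}$ by
\begin{equation}\label{e:rec}
 (y_{-1},y_0)=\pi(z),\qquad y_{j+1}=ay_j-by_{j-1}+d_j .
\end{equation}
Set $u_i=\kappa^{-1}\im s^i$ and $H=\sum_{i\ge1}|u_i|$. Since $bs^2-as+1=0$,
we have
\begin{equation}\label{e:u}
 u_0=0,\qquad u_1=1/b,\qquad u_{i+1}=(au_i-u_{i-1})/b .
\end{equation}

\begin{lemma}\label{l:orbit}
The sequence $(d_j)$ is an address of $z$ if and only if the orbit is
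bounded. In this case, for all $j\ge-1$,
\begin{equation}\label{e:sum}
 y_j=\sum_{i\ge1}u_id_{j+i},\qquad\text{and hence}\qquad |y_j|\le H .
\end{equation}
\end{lemma}

\begin{proof}
Set $z_0=z$ and $z_{j+1}=c(z_j-d_j)$. Then $\pi(z_j)=(y_{j-1},y_j)$ and
$z=\sum_{i<j}d_is^i+s^jz_j$. If the points $z_j$ are bounded, then $(d_j)$ is
an address of $z$. If it is an address, then $z_j=\sum_{i\ge0}d_{j+i}s^i$,
and \eqref{e:sum} follows by applying $\pi$.
\end{proof}

In particular, the orbit of $v=1/(1-s)$ with all digits equal to $1$ is
constant. By \eqref{e:rec},
\[
 \pi(v)=(\mu,\mu),\qquad\text{where}\quad\mu=\frac1{1-a+b}.
\]

\subsection{Two parameter boxes}
All our parameters lie in one of the following two open subsets of the upper
half of the unit disk:
\begin{align*}
 B_0&=\{s:\ |a-1.7186|<10^{-4},\ |b-2.3413|<10^{-4}\},\\
 B_\infty&=\{s:\ |a-1.6740|<10^{-4},\ |b-2.3382|<10^{-4}\}.
\end{align*}

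\begin{lemma}\label{l:roots}
The polynomial $P_0$ has a root $s_0\in B_0$, and the polynomial $R$ has a
root $s_\infty\in B_\infty$.
\end{lemma}

\begin{proof}
If $P$ has degree $7$, then $P'(z)/P(z)$ is the sum of $1/(z-r)$ over its
seven roots $r$. Hence some root lies within $7|P(z)/P'(z)|$ of $z$. For
$z=0.36703+0.54075i$ and $w=0.357967+0.547298i$ we have, to seven decimal
places,
\begin{align*}
 z^2&=-0.1576995+0.3969429i, & w^2&=-0.1713947+0.3918292i,\\
 z^5&=\phantom{-}0.0189966-0.1177051i, & w^3&=-0.2758010+0.0464579i,\\
 z^7&=\phantom{-}0.0437264+0.0261026i, & w^7&=\phantom{-}0.0404818+0.0312763i.
\end{align*}
Thus $|P_0(z)|$ and $|R(w)|$ are less than $2\cdot10^{-6}$. The derivatives
$P_0'(z)\approx1.78+2.95i$ and $R'(w)\approx-0.28+3.09i$ have modulus greater
than $3$. So there are roots $s_0$ and $s_\infty$ within $5\cdot10^{-6}$ of
$z$ and $w$, respectively. The values of $(a,b)$ at $z$ and $w$ are
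$(1.718621,\,2.341254)$ and $(1.674012,\,2.338222)$ to six decimal places.
Passing to the roots changes each of these numbers by less than
$4\cdot10^{-5}$.
\end{proof}

We will need the first twelve numbers $u_i$. They are computed from
\eqref{e:u}, and each entry below is correct within $2\cdot10^{-4}$
throughout the corresponding box.
\begin{equation}\label{e:utable}
\begin{array}{c|rrrrrr}
 &u_1&u_2&u_3&u_4&u_5&u_6\\ \hline
 B_0     &.4271&.3135&.0477&-.0989&-.0930&-.0260\\
 B_\infty&.4277&.3062&.0363&-.1050&-.0907&-.0200\\[6pt]
 &u_7&u_8&u_9&u_{10}&u_{11}&u_{12}\\ \hline
 B_0     &.0206&.0262&.0105&-.0035&-.0071&-.0037\\
 B_\infty&.0244&.0261&.0082&-.0053&-.0073&-.0030
\end{array}
\end{equation}

\begin{lemma}\label{l:H}
We have $H<1.09$ on $B_0$ and $H<1.072$ on $B_\infty$. On both boxes,
$a-\mu>H$.
\end{lemma}

\begin{proof}
On both boxes $|s|<0.654$ and $\kappa>1.26$. Therefore
\[
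 \sum_{i\ge13}|u_i|\le\frac{|s|^{13}}{\kappa(1-|s|)}<0.0092 .
\]
The absolute values of the entries in \eqref{e:utable} add up to $1.0778$ for
$B_0$ and to $1.0602$ for $B_\infty$, with total error at most $0.0024$. This
gives the bounds on $H$. It remains to observe that $a-\mu>1.102$ on $B_0$
and $a-\mu>1.0729$ on $B_\infty$.
\end{proof}

\section{An invariant polygon}

To each of the two boxes we assign ten points $U_i=(p_i,q_i)$. Their
coordinates, given in the following table, are exact.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{cc|rrrrrrrrrr}
 &i&1&2&3&4&5&6&7&8&9&10\\ \hline
 B_0&p_i&-1&-.89&-.80&-.64&-.16&.03&.17&.60&.78&1\\
    &q_i&-.89&-.16&.03&.17&.82&.94&.80&.80&.99&.89\\ \hline
 B_\infty&p_i&-.99&-.87&-.79&-.65&-.12&.04&.15&.585&.77&.99\\
    &q_i&-.87&-.12&.04&.15&.85&.92&.79&.79&.98&.87
\end{array}
\]

\begin{definition}\label{d:Q}
Let $\ph$ be the function on $[p_1,p_{10}]=[-p_{10},p_{10}]$ whose graph is
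the broken line $U_1U_2\dots U_{10}$. Set
\[
 J(x)=[-\ph(-x),\ph(x)],\qquad Q=\{(x,y):\ |x|\le p_{10},\ y\in J(x)\}.
\]
We write $\eta$ for the number $q_7=q_8=-p_3$.
\end{definition}

The polygon $Q$ is symmetric about the origin. The function $\ph$ increases
on $[p_1,p_6]$, and $\ph\ge\eta$ on $[p_5,p_{10}]$. On both boxes
$0.6<\mu<0.62$, so that $-\ph(-\mu)<0<\mu<\ph(\mu)$. Hence
$\pm(\mu,\mu)$ are interior points of $Q$.

\begin{prop}\label{p:Q}
Let $s$ belong to $B_0$ or $B_\infty$, and let $Q$ be the corresponding
polygon. For every point of $Q$ there is a digit $d$ such that $T_d$ maps
this point into $Q$. Consequently, $Q\subset\pi(\Delta)$.
\end{prop}

We treat the middle part of $Q$ and its top part in two separate lemmas. All
computed values in their proofs are correct within $0.001$ throughout the
corresponding box. Indeed, they are rounded values at the central pair
$(a,b)$ of the box, and for $|x|,|y|\le1$ the quantity $ay-bx$ differs from
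its central value by less than $2\cdot10^{-4}$.

\begin{lemma}\label{l:middle}
If $(x,y)\in Q$ and $|y|\le\eta$, then $T_d(x,y)\in Q$ for some digit $d$.
\end{lemma}

\begin{proof}
First we show that $J(y)$ has length greater than $1$. This length equals
$\ell(|y|)$, where $\ell(t)=\ph(t)+\ph(-t)$. For $0\le t\le p_8$ we have
$\ph(t)\ge\eta=\ph(p_8)$ and $\ph(-t)\ge\ph(-p_8)$, so that
$\ell(t)\ge\ell(p_8)$. On $[p_8,\eta]$ the function $\ell$ is affine between
consecutive points of the following table.
\[
\begin{array}{c|cccc}
 &\ell(p_8)&\ell(-p_4)&\ell(p_9)&\ell(\eta)\\ \hline
 B_0&1.024&1.012&1.038&1.011\\
 B_\infty&1.026&1.007&1.036&1.010
\end{array}
\]
Thus $\ell>1$ on $[0,\eta]$. It follows that the three intervals $J(y)-d$
cover $[-\ph(-y)-1,\ \ph(y)+1]$. We need to show that $ay-bx$ belongs to this
interval. Since $Q=-Q$, it suffices to prove that
\begin{equation}\label{e:left}
 ay-bx-1<\ph(y).
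\end{equation}

For $t\in[q_1,q_5]$, let $(\xi(t),t)$ be the point of the broken line
$U_1\dots U_5$ at height $t$, and set $\psi(t)=at-b\xi(t)-1$. Observe that
$[-\eta,\eta]\subset[q_1,q_5]$. Since $y\le\ph(x)$ and $\ph$ increases on
$[p_1,p_5]$, we have $x\ge\xi(y)$. So \eqref{e:left} will follow if
$\psi<\ph$ on $[q_1,q_5]$.

The function $\psi$ is affine between consecutive points $q_1,\dots,q_5$, and
\[
 q_1=p_2,\qquad q_2=p_5,\qquad q_3=p_6,\qquad q_4=p_7 .
\]
Hence both $\psi$ and $\ph$ are affine on $[p_i,p_{i+1}]$ for $2\le i\le6$.
The values of $\psi$ are as follows.
\[
\begin{array}{c|rrrrrrr}
 &\psi(p_2)&\psi(p_3)&\psi(p_4)&\psi(p_5)&\psi(p_6)&\psi(p_7)&\psi(q_5)\\ \hline
 B_0&-.188&-.065&.153&.809&.925&.791&.784\\
 B_\infty&-.142&-.038&.144&.833&.914&.771&.703
\end{array}
\]
We see that $\psi(p_i)<q_i=\ph(p_i)$ for $2\le i\le7$, so $\psi<\ph$ on
$[p_2,p_7]$. On the remaining interval $[p_7,q_5]$ we have
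$\psi<\eta\le\ph$.
\end{proof}

\begin{lemma}\label{l:top}
If $(x,y)\in Q$ and $y>\eta$, then $T_{-1}(x,y)\in Q$ or $T_1(x,y)\in Q$.
\end{lemma}

\begin{proof}
The part of $Q$ above the line $y=\eta$ has two components. The left one is
contained in the convex hull of $V=(-0.18,\eta)$, $U_5$, $U_6$ and $U_7$. The
right one is contained in the convex hull of $U_8$, $U_9$, $U_{10}$ and
$W=(p_{10},\eta)$. The set $Q'=Q\cap\{x\ge\eta\}$ is a convex quadrilateral
with vertices $-U_3$, $-U_2$, $U_{10}=-U_1$ and $(\eta,\ph(\eta))$. It is
therefore enough to check that $T_{-1}$ maps the first four points into $Q'$
and that $T_1$ maps the last four points into $Q'$. The table lists the image
$(x',y')$ of each point and the interval $J(x')$.
\[
\begin{array}{l|ll|ll}
 &\multicolumn{2}{c|}{B_0}&\multicolumn{2}{c}{B_\infty}\\
 &(x',y')&J(x')&(x',y')&J(x')\\ \hline
 T_{-1}V  &(.80,\,.796)&[-.030,\,.981]&(.79,\,.743)&[-.040,\,.970]\\
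 T_{-1}U_5&(.82,\,.784)&[.012,\,.972]&(.85,\,.703)&[.080,\,.940]\\
 T_{-1}U_6&(.94,\,.545)&[.492,\,.917]&(.92,\,.447)&[.433,\,.905]\\
 T_{-1}U_7&(.80,\,-.023)&[-.030,\,.981]&(.79,\,-.028)&[-.040,\,.970]\\
 T_1U_8   &(.80,\,.970)&[-.030,\,.981]&(.79,\,.955)&[-.040,\,.970]\\
 T_1U_9   &(.99,\,.875)&[.824,\,.895]&(.98,\,.840)&[.808,\,.875]\\
 T_1U_{10}&(.89,\,.188)&[.160,\,.940]&(.87,\,.142)&[.120,\,.930]\\
 T_1W     &(.80,\,.034)&[-.030,\,.981]&(.79,\,.008)&[-.040,\,.970]
\end{array}
\]
In every case $x'\ge\eta$ and $y'\in J(x')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Q}]
The first claim follows from Lemmas~\ref{l:middle} and~\ref{l:top} and the
symmetry $T_{-d}(-x,-y)=-T_d(x,y)$. Applying it repeatedly, we obtain a
bounded orbit starting at any given point of $Q$. The second claim now
follows from Lemma~\ref{l:orbit}.
\end{proof}

Since one polygon serves a whole box, Proposition~\ref{p:Q} produces interior
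points of $\M$.

\begin{cor}\label{c:int}
Let $s\in B_0\cup B_\infty$. Suppose that $c$ has an address $(d_j)$ with
$d_N=d_{N+1}=\dots\ne0$. Then $c$ is an interior point of $\Delta$. Moreover,
for every parameter $s'$ close enough to $s$, the point $1/s'$ has an address
with respect to $s'$ that begins with $d_0,\dots,d_{N-1}$. In particular, $s$
is an interior point of $\M$.
\end{cor}

\begin{proof}
The map $T_{d_{N-1}}\circ\dots\circ T_{d_0}$ takes $\pi(c)=(0,-1)$ to one of
the points $\pm(\mu,\mu)$, which are interior points of $Q$. The image stays
in $Q$ under small changes of the initial point and of $(a,b)$. By
Proposition~\ref{p:Q}, in either situation the digits $d_0,\dots,d_{N-1}$ can
be continued so that the orbit is bounded. It remains to apply
Lemmas~\ref{l:orbit} and~\ref{l:dict}.
\end{proof}

\section{Unique addresses: proof of Theorem A}

Let us describe the addresses of our parameters by listing their runs.

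\begin{definition}\label{d:dk}
For $k\ge0$, let $d^{(k)}$ be the sequence of digits $\pm1$ that starts with
$+$ and whose runs have lengths
\[
 1,\ 3,\ 2,\ \underbrace{3,\ \dots,\ 3}_{k},\ \infty .
\]
Let $d^{(\infty)}$ be the sequence that starts with $+$ and whose runs have
lengths $1,3,2,3,3,3,\dots$. For $0\le k\le\infty$, set
$F_k(z)=1-\sum_{j\ge0}d^{(k)}_jz^{j+1}$.
\end{definition}

For example, $d^{(0)}=(+,-,-,-,+,+,-,-,-,-,\dots)$. Clearly, $d^{(k)}$ is an
address of $c$ if and only if $F_k(s)=0$. Comparing coefficients, we find
that
\begin{equation}\label{e:F}
 (1-z)F_k(z)=P_k(z)\quad(k<\infty),\qquad (1+z^3)F_\infty(z)=R(z).
\end{equation}

\begin{prop}\label{p:unique}
Let $s\in B_0\cup B_\infty$, and suppose that $F_k(s)=0$, where
$0\le k\le\infty$. Then $d^{(k)}$ is the only address of $c$. Hence $s\in\T$.
\end{prop}

\begin{proof}
Write $d=d^{(k)}$, and suppose that $d'\ne d$ is another address of $c$. Let
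$(y_i)$ and $(y'_i)$ be the two orbits, and let $j$ be the least index with
$d'_j\ne d_j$. Then $y'_i=y_i$ for $i\le j$. We will find an index $i$ with
$|y'_i|>H$, contrary to Lemma~\ref{l:orbit}.

In the first two cases below, we write the argument for $d_j=1$. If $d_j=-1$,
then all signs are to be reversed. Thus $d'_j=1-e$ and
$y'_{j+1}=y_{j+1}-e$, where $e\in\{1,2\}$.

(1) Suppose that $d_j$ is not the last digit of its run, so that
$d_{j+1}=1$. By \eqref{e:rec},
\[
 y'_{j+2}=y_{j+2}-ea+(d'_{j+1}-1)\le y_{j+2}-a .
\]
If the run is infinite, then $y_{j+2}=\mu$, and $y'_{j+2}<-H$ by
Lemma~\ref{l:H}. If it is finite, then it has length at most $3$, and the
next run has length at least $2$. Hence $d_{j+3}=-1$. By \eqref{e:sum} we
have $y_{j+2}\le H-2u_1<0.24$, and so $y'_{j+2}<-1.4<-H$.

(2) Suppose that $d_j$ is the last digit of its run and that $j\ne3$. Then
the next run has length at least $3$, so that $d_{j+2}=d_{j+3}=-1$. By
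\eqref{e:sum} we have $y_{j+1}\le H-2(u_1+u_2)<-0.37$, and so
$y'_{j+1}<-1.37<-H$.

(3) Suppose that $j=3$. We compute the orbit from $(y_{-1},y_0)=(0,-1)$ and
$(d_0,d_1,d_2,d_3)=(1,-1,-1,-1)$. All approximate values in the rest of the
proof are correct within $0.01$.
\[
\begin{array}{c|rrrr}
 &y_1&y_2&y_3&y_4\\ \hline
 B_0&-.72&.11&.87&.24\\
 B_\infty&-.67&.21&.93&.06
\end{array}
\]
Since $d_3=-1$, the number $y'_4$ equals $y_4+1$ or $y_4+2$. On $B_0$ both
values exceed $H$. On $B_\infty$ we must have $y'_4=y_4+1\approx1.06$. Then
$y'_5\approx-0.39+d'_4$, so $d'_4\ne-1$. If $d'_4=0$, then
$y'_6\approx-3.14+d'_5<-H$. If $d'_4=1$, then $y'_5\approx0.61$ and
$y'_6\approx-1.46+d'_5$, which forces $d'_5=1$. But then
$y'_7\approx-2.20+d'_6<-H$.

Thus $d$ is the only address of $c$, and $s\in\T$ by Lemma~\ref{l:dict}.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem A]
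By Lemma~\ref{l:roots} and \eqref{e:F}, we have $s_0\in B_0$ and
$F_0(s_0)=0$. By Proposition~\ref{p:unique}, $s_0\in\T$. The address
$d^{(0)}$ is eventually equal to $-1$. By Corollary~\ref{c:int}, the point
$s_0$ is interior to $\M$, and $c=1/s_0$ is interior to $\Delta$. Finally,
the computation in the proof of Lemma~\ref{l:dict} shows that $\Lambda_-$
meets $\Lambda_++t$ if and only if $c(1+t/2)\in\Delta$. This holds for all
small $t$.
\end{proof}

\section{Forbidden words: proof of Theorem B}

Throughout this section $s\in B_\infty$, and $Q$ is the polygon assigned to
$B_\infty$. Call a sequence of digits $\pm1$ \emph{rigid} if it is the only
address of its sum. The negative of a rigid sequence is rigid.

To prove that a sequence is not rigid, it is enough to change some of its
first $n$ digits so that the new orbit satisfies $(y'_{n-1},y'_n)\in Q$.
Indeed, by Proposition~\ref{p:Q} the new digits then extend to a second
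address. The estimates below follow from \eqref{e:sum}, table
\eqref{e:utable} and the bound $H<1.072$.

\begin{lemma}\label{l:single}
A rigid sequence contains neither $(+,-,+)$ nor $(-,+,-)$.
\end{lemma}

\begin{proof}
Suppose that a rigid sequence $d$ contains one of these words. Then either
the digits alternate forever from there on, or the alternation ends with two
equal digits. Up to sign, this leaves two cases.

(1) For some $j$ we have $(d_j,\dots,d_{j+3})=(+,-,+,+)$. Then
\[
 |y_j-(-u_1+u_2+u_3)|\le H-(u_1+u_2+u_3),\qquad
 2(u_1+u_2)-H\le y_{j+1}\le H .
\]
Replacing $d_j$ by $0$, we arrive at the point
\[
 (y_j,\ y_{j+1}-1)\in[-0.39,\,0.22]\times[-0.61,\,0.08].
\]
This rectangle lies in $Q$, because $\ph>0.15$ on $[-0.39,0.22]$ and
$\ph>0.71$ on $[-0.22,0.39]$. Thus $d$ is not rigid.

(2) For some $j$ we have $(d_j,d_{j+1},\dots)=(+,-,+,-,\dots)$. By
\eqref{e:sum} and \eqref{e:rec}, we have $y_j=-\nu$ and $y_{j+1}=\nu$, where
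$\nu=1/(1+a+b)$. Replacing both $d_j$ and $d_{j+1}$ by $0$, we arrive at the
point $(\nu-1,\ a(\nu-1)+b\nu)$. Its coordinates are within $0.01$ of
$(-0.80,-0.87)$. It lies in $Q$, since $J(x)\supset[0.01,0.95]$ for
$0.79\le x\le0.81$. Again $d$ is not rigid.
\end{proof}

The next lemma shows that a long run in a rigid sequence never ends.

\begin{lemma}\label{l:long}
A rigid sequence has no finite run of length $6$ or more.
\end{lemma}

\begin{proof}
Otherwise we may assume that $d_j=\dots=d_{j+5}=1$ and $d_{j+6}=-1$. By
Lemma~\ref{l:single}, we have $d_{j+7}=-1$. Therefore
\[
 |y_{j+1}-(u_1+u_2+u_3+u_4-u_5-u_6)|\le H-\sum_{i=1}^6|u_i| ,
\]
which gives $0.68<y_{j+1}<0.87$.

Now consider $y_{j+2}=\sum_{i\ge1}u_id_{j+2+i}$. The first five terms of this
sum are positive. If $d_{j+8}=-1$, then the sixth term is positive too. If
$d_{j+8}=1$, then $d_{j+9}=1$ by Lemma~\ref{l:single}, and the seventh term
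is positive. Since $u_7>|u_6|$, in both cases
\[
 H\ge y_{j+2}\ge2\sum_{i=1}^6|u_i|-H>0.897 .
\]
Replace $d_j$ by $0$, and keep $d_{j+1}$. After these two digits we arrive at
the point
\[
 (y_{j+1}-1,\ y_{j+2}-a)\in[-0.32,\,-0.13]\times[-0.78,\,-0.60].
\]
This rectangle lies in $Q$, because $\ph\ge0.79$ on $[0.13,0.32]$ and
$\ph>0$ on $[-0.32,-0.13]$. This contradicts rigidity.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{l:roots} and \eqref{e:F}, we have $s_\infty\in B_\infty$ and
$F_\infty(s_\infty)=0$. Hence $s_\infty\in\T$ by
Proposition~\ref{p:unique}.

The functions $F_k$ converge to $F_\infty$ uniformly on compact subsets of
the unit disk. By the Hurwitz theorem, for all large $k$ they have zeros
$s_k\in B_\infty$ such that $s_k\to s_\infty$. These zeros are not real, and
they are roots of $P_k$ by \eqref{e:F}. By Proposition~\ref{p:unique}, we
have $s_k\in\T$, and $d^{(k)}$ is the only address of $1/s_k$. Since the
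sequences $d^{(k)}$ are pairwise distinct, so are the points $s_k$. By
Corollary~\ref{c:int}, every $s_k$ is an interior point of $\M$.

It remains to show that $s_k$ is isolated in $\T$. Choose $N$ so that the
first $N$ digits of $d^{(k)}$ include six digits of its infinite run. Let
$s\in\T\cap B_\infty$ be close to $s_k$. By Lemma~\ref{l:dict}, the point
$1/s$ has a unique address $d$, and $d$ is rigid. By Corollary~\ref{c:int},
the sequences $d$ and $d^{(k)}$ have the same first $N$ digits. By
Lemma~\ref{l:long}, the run of $d$ containing $d_{N-1}$ is infinite. Thus
$d=d^{(k)}$ and $P_k(s)=0$. Since $P_k$ has finitely many roots, we conclude
that $s=s_k$ whenever $s$ is close enough to $s_k$.
\end{proof}

\end{document}
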